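# Separating solutions of the Li–Sinai recurrence without numerical hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known convergence theorems for the Li–Sinai quadratic recurrence assume an initial condition that must be checked numerically. We remove this condition from Li's theorem and find the exact oscillating second term, showing that his error exponent is optimal. We also prove unconditional convergence for an open set of Hölder kernels containing all positive quadratics, and two-sided bounds for every positive Hölder kernel. Finally, convergence fails for an example of Sinai and Vinogradov.

## 1. Introduction

A *kernel* is a continuous function $K:[0,1]\to\mathbb R$ with $K(\gamma)=K(1-\gamma)$ and $\int_0^1K=1$. For $\iota\in\{0,1\}$ consider
$$\Lambda_1=x,\qquad \Lambda_p=\frac1{p-\iota}\sum_{q=1}^{p-1}K(q/p)\Lambda_q\Lambda_{p-q}\quad(p\ge2).\tag{1}$$
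A nonsymmetric weight $f$ gives the same sequence as $K(\gamma)=\frac12(f(\gamma)+f(1-\gamma))$. The case $f=6\gamma^2-10\gamma+4$ comes from Li and Sinai's work on complex Navier–Stokes blow-up [1]. Li [2] takes $\iota=0$, and Sinai and Vinogradov [3] take $\iota=1$.

We have $\Lambda_p(x)=x^p\Lambda_p(1)$. A solution with $x>0$ is *separating* if it has a finite positive limit. The limit must then be $1$, and $x$ must be the radius of convergence $x^*$ of $\sum\Lambda_p(1)z^p$. Put
$$\Phi(s)=2\int_0^1K(\gamma)\gamma^s\,d\gamma,\qquad \Delta(s)=(s+1)(1-\Phi(s)).$$

### Previous results

Li [2] makes the following assumption.

**(L)** $2K=\sum_{j=0}^Nc_j\gamma^j$ with $N\ge1$, and the equation $\sum_{j=1}^N\frac{jc_j}{(j+2)(j+\alpha)}=1$ has $N$ distinct roots $z_k$, all with $-1<\operatorname{Re}z_k<0$.

He proves $\Lambda_p(x^*)=1+O(p^{-\alpha_f})$, where $\alpha_f=1-\max\operatorname{Re}z_k$, provided that an inductive estimate also holds up to a sufficiently large $p_0$. This technical condition is left to numerics.

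Sinai and Vinogradov [3], correcting [4], treat $C^2$ kernels that are positive on the rationals and for which all roots $s\ne1$ of $\Phi(s)=1$ have negative real part. They obtain a separating solution, again under a numerical initial condition. From computations for $f=13\gamma^{12}$ they suggest that the condition on the roots is unnecessary.

These are the best results on (1) that I know of. Chern, Hwang and Martínez [5] treat other particular quadratic recurrences by psi-series.

### New results

The kernels of degree at most two are
$$K_a(\gamma)=a-6(a-1)\gamma(1-\gamma).$$
They are positive on $[0,1]$ exactly for $0<a<3$. The Li–Sinai kernel is $K_2$.

**Theorem 1.** *Let $\iota=0$ and $\beta_a=\frac72-a$.*

*(i) Condition (L) holds if and only if $K=K_a$ with $\frac32<a<\frac52$. In that case $\alpha_f=\beta_a$.*

*(ii) Let $K=K_a$ with $\frac32<a<3$. There are real numbers $A\neq0$ and $\varphi$ such that, for every $\varepsilon>0$,*
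$$\Lambda_p(x^*)=1+Ap^{-\beta_a}\cos\Big(\sqrt{6-\beta_a^2}\,\log p+\varphi\Big)+O\big(p^{-\min(2,2\beta_a)+\varepsilon}\big).$$

Thus Li's theorem holds under (L) alone, and its exponent is optimal in every case. For the Li–Sinai kernel,
$$\Lambda_p(x)=(x/x^*)^p\Big(1+Ap^{-3/2}\cos\big(\tfrac{\sqrt{15}}2\log p+\varphi\big)+O(p^{-2+\varepsilon})\Big),\qquad A\ne0.$$

The next three theorems hold for both values of $\iota$.

**Theorem 2.** *For every positive Hölder continuous kernel, $0<x^*<\infty$ and there are $c,C>0$ with $c\le\Lambda_p(x^*)\le C$ for all $p$.*

**Theorem 3.** *For each $a\in(0,3)$ there is $\varepsilon_a>0$ such that every Hölder continuous kernel with $\|K-K_a\|_\infty<\varepsilon_a$ has a separating solution, and its function $\Delta$ has no zero on the imaginary axis.*

The endpoint $a=3$ cannot be included: there $K(1/2)=0$, so $\Lambda_p=0$ for $p\ge2$.

For $K\in C^1$, integration by parts gives
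$$\Phi(s)=\frac2{s+1}\Big(K(1)-\int_0^1K'(\gamma)\gamma^{s+1}d\gamma\Big).\tag{2}$$
So $\Delta$ is holomorphic for $\operatorname{Re}s>-2$ and has finitely many zeros in each smaller half-plane. Let $\beta_K$ be the least value of $-\operatorname{Re}s$ over its zeros with $-2<\operatorname{Re}s<0$, with $\beta_K=2$ if there are none.

**Theorem 4.** *Let $K$ be a $C^2$ kernel, not necessarily positive, that has a separating solution. Suppose $\Delta$ has no zero on the imaginary axis. Then for every $0<\beta<\min(2,2\beta_K)$,*
$$\Lambda_p(x^*)=1+\sum_{\Delta(s)=0,\ -\beta\le\operatorname{Re}s<0}P_s(\log p)\,p^s+O(p^{-\beta}),$$
*where $P_s$ is a polynomial of degree less than the multiplicity of $s$.*

In particular, this expansion is unconditional for the $C^2$ kernels in Theorem 3. The last result shows that the bounds in Theorem 2 cannot in general be replaced by convergence.

**Theorem 5.** *Let $\iota=1$ and $f=n\gamma^{n-1}$ with an integer $n\ge12$. Then there is no separating solution. This includes the example $13\gamma^{12}$ of [3].*

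The numbers $\varepsilon_a$ come from compactness and are not explicit. We do not decide whether the root condition of [3] suffices for every positive kernel.

From now on $\Lambda_p=\Lambda_p(x^*)$, with $\Lambda_p=0$ for $p\le0$, and
$$u(\tau)=\sum_p\Lambda_pe^{-p\tau},\qquad D=-\frac d{d\tau}.$$

## 2. Proof of Theorem 1(i)

Assume (L) and put $P(\alpha)=\prod_k(\alpha-z_k)$. Symmetry gives $\sum c_j/(j+2)=2\int\gamma K=1$. Partial fractions then give
$$\frac{P(\alpha)}{(\alpha+1)\cdots(\alpha+N)}=1-\sum_{j=1}^N\frac{jc_j}{(j+2)(j+\alpha)}=\frac{\alpha}{\alpha-2}\Big(1-\sum_{j=0}^N\frac{c_j}{\alpha+j}\Big).$$
Since $P(-N)\neq0$, we have $c_N\ne0$. By symmetry $N$ is even.

Evaluate this identity at $\alpha=1$ and $\alpha=0$, and compare coefficients of $1/\alpha$ at infinity. This yields
$$P(1)=(N+1)!,\qquad \frac{2P(0)}{N!}=2K(0)=2K(1)=2+\frac{N(N+1)}2+\sum_kz_k.\tag{3}$$
Since $-1<\operatorname{Re}z_k<0$, we have $|P(0)|<|P(1)|$ and $\sum z_k>-N$. Hence $2+N(N-1)/2<2(N+1)$, so $N<5$.

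Suppose $N=4$, and write $P=\alpha^4+e_1\alpha^3+e_2\alpha^2+e_3\alpha+e_4$. Then $0<e_1<4$, and (3) gives
$$e_4=144-12e_1>96,\qquad e_2+e_3=11e_1-25<19.$$
But $P$ is a product of two monic quadratics with positive coefficients. So $e_3>0$ and $e_2>2\sqrt{e_4}>19$, a contradiction.

Thus $N=2$, $K=K_a$, and $P=\alpha^2+(5-2a)\alpha+2a$. The condition $-2<z_1+z_2<0$ forces $\frac32<a<\frac52$. Conversely, for these $a$ the roots are nonreal, with real part $a-\frac52\in(-1,0)$. ∎

## 3. Proof of Theorem 2

Fix constants with $0<m\le K\le M/2$. Then
$$m(\Lambda*\Lambda)_p\le p\Lambda_p\le M(\Lambda*\Lambda)_p\qquad(p\ge2).\tag{4}$$
These inequalities hold for every $x>0$. Induction gives $(m/2)^{p-1}\le\Lambda_p(1)\le M^{p-1}$, so $0<x^*<\infty$.

### Averaged bounds and scaling limits

**Lemma 6.** *For $\tau>0$ and integers $L\ge1$,*
$$\frac1{M(e^\tau-1)}\le u(\tau)\le\frac1{m\tau},\qquad cL\le\sum_{p\le L}\Lambda_p\le CL.$$

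*Proof.* By (4), each partial sum $v$ of $u$ satisfies $Dv\le v+Mv^2$ on $\mathbb R$. Hence $e^{-\tau}(M+1/v)$ is nonincreasing. If $u(0+)$ were finite, the partial sums would be uniformly bounded at some negative $\tau$, contradicting the definition of $x^*$. So $u(0+)=\infty$, and $M+1/u\le Me^\tau$. The lower bound in (4) gives $(1/u)'\ge m$. This proves the first claim.

Next, $\sum_{p\le L}\Lambda_p\le e\,u(1/L)$. For $\tau=R/L\le1$,
$$\sum_{p\le L}\Lambda_p\ge u(\tau)-e^{-R/2}u(\tau/2)\ge\frac1\tau\Big(\frac1{2M}-\frac{2e^{-R/2}}m\Big).$$
Fix $R$ large. The finitely many $L<R$ only affect $c$. ∎

For measures on $[0,\infty)$ with $|\mu|([0,r])\le Cr$, define a measure $B(\mu)$ on $(0,\infty)$ by
$$\int\phi\,dB(\mu)=\iint\frac{\phi(s+t)}{s+t}K\Big(\frac s{s+t}\Big)d\mu(s)\,d\mu(t),\qquad\phi\in C_c(0,\infty).$$
For fixed $C$, these measures form a vaguely compact set. On it, $B$ is continuous, and so are the values of the Laplace transform and its derivatives in the right half-plane.

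Let $\mathcal P(K)$ be the set of nonnegative measures satisfying
$$\mu=B(\mu),\qquad \frac1{M\tau}\le\int e^{-\tau t}d\mu(t)\le\frac1{m\tau}\quad(\tau>0).\tag{5}$$
This set is compact and invariant under the dilations $\mu\mapsto c\mu(\cdot/c)$. By (1) and Lemma 6, it contains every limit point of
$$\mu_n=\frac1n\sum_p\Lambda_p\delta_{p/n}$$
as the real parameter $n$ tends to infinity.

### Decay at high frequencies

The next lemma improves the trivial bound $p\Lambda_p/m$ from (4).

**Lemma 7.** *There is $C_0$ such that $\sum_{j\le L}\Lambda_j\Lambda_{p-j}\le C_0L\Lambda_p$ for all $p,L\ge1$.*

*Proof.* Fix $L$ and write the sum as $G_p\Lambda_p$. By (4), $G_p\le p/m$. Let $\vartheta\in(0,1]$ be a Hölder exponent of $K$. For $p\ge4L$, $j\le L$ and $q<p-j$,
$$\frac{K(q/(p-j))}{p-j-\iota}\le\big(1+C(L/p)^\vartheta\big)\frac{K(q/p)}{p-\iota}.$$
Expand $\Lambda_{p-j}$ by (1), sum over $j$, and symmetrize in $q$. We obtain
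$$G_p\le\big(1+C(L/p)^\vartheta\big)\sum_{q<p}\frac{K(q/p)\Lambda_q\Lambda_{p-q}}{(p-\iota)\Lambda_p}\cdot\frac{G_q+G_{p-q}}2.$$
The weights sum to $1$, and one of $q,p-q$ is at most $p/2$. So $g_k=\max_{p\le2^kL}G_p$ satisfies, for $k\ge3$,
$$g_k\le(1+\varepsilon_k)\frac{g_k+g_{k-1}}2,\qquad\varepsilon_k=C2^{-k\vartheta}.$$
Choose $k_0\ge3$, independent of $L$, with $\varepsilon_{k_0}<1$. Then
$$\sup_kg_k\le\frac{2^{k_0}L}m\prod_{k>k_0}\frac{1+\varepsilon_k}{1-\varepsilon_k}\le C_0L.\qquad∎$$

**Lemma 8.** *For every $\varepsilon>0$ there is $R$ such that $|u(\tau+i\theta)|\le\varepsilon/\tau$ whenever $0<R\tau\le|\theta|\le\pi$.*

*Proof.* Take any sequence of pairs $(n,\theta)$ with $|\theta|\le\pi$ and $n|\theta|\to\infty$. It suffices to show that $n^{-1}u(1/n+i\theta)\to0$ along a subsequence. We may assume
$$\mu_n\to\mu,\qquad\frac1n\sum_p\Lambda_pe^{-ip\theta}\delta_{p/n}\to\nu.$$
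The sequence $\Lambda_pe^{-ip\theta}$ also satisfies the recurrence, so $\nu=B(\nu)$.

Put $L=\lfloor\pi/|\theta|\rfloor$ and $\rho_j=\Lambda_j\mathbf 1_{j\le L}/(C_0L)$. Enlarge $C_0$ so that $\sum\rho_j\le1$. For $j\le L$ we have $1-\cos j\theta\ge j^2/(2L^2)$. Lemma 6 gives $\sum_{j\le L}j^2\Lambda_j\ge cL^3$. Hence, along a further subsequence,
$$\sum\rho_j\to r\le1,\qquad\sum\rho_je^{-ij\theta}\to r',\qquad\operatorname{Re}r'<r.$$

By Lemma 7, $\Gamma=\Lambda-\rho*\Lambda$ is nonnegative. Since $L/n\to0$,
$$\frac1n\sum\Gamma_p\delta_{p/n}\to(1-r)\mu,\qquad\frac1n\sum\Gamma_pe^{-ip\theta}\delta_{p/n}\to(1-r')\nu.$$
Therefore $|\nu|\le\lambda\mu$ with $\lambda=(1-r)/|1-r'|<1$. But then $|\nu|\le B(|\nu|)\le\lambda^2\mu$. Iterating gives $\nu=0$, and so $n^{-1}u(1/n+i\theta)\to\int e^{-t}d\nu=0$. ∎

### The upper bound

Let
$$Q(\tau)=\sum_p\Lambda_p^2e^{-2p\tau}=\frac1{2\pi}\int_{-\pi}^\pi|u(\tau+i\theta)|^2d\theta.$$
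Apply (4), then Lemma 8 with $\varepsilon=1/(2M)$, using Lemma 6 where $|\theta|<R\tau$. For $0<\tau\le1$,
$$Q''(\tau)\le C+\frac{4M^2}{2\pi}\int_{-\pi}^\pi|u(\tau+i\theta)|^4d\theta\le C\tau^{-3}+\tau^{-2}Q(\tau).$$
Let $S=\max_{\tau_0\le\tau\le1}\tau Q(\tau)$. Integrating twice from $1$ gives $Q(\tau)\le C'+(C+S)/(2\tau)$ on $[\tau_0,1]$. Thus $S\le2C'+C$ for every $\tau_0$, that is, $Q(\tau)=O(1/\tau)$. By Cauchy–Schwarz,
$$\Lambda_p\le\frac Mp\sum_{q<p}\Lambda_q^2\le\frac{Me^2}pQ(1/p)=O(1).$$

### The lower bound

Suppose $\Lambda_n\to0$ along a sequence of integers. By the upper bound, we may assume $\mu_n\to\lambda(t)\,dt\in\mathcal P(K)$ with $\lambda$ bounded. Then $t\lambda\ge m\,\lambda*\lambda$ almost everywhere.

The set $O=\{\lambda*\lambda>0\}$ is open, and $\lambda>0$ almost everywhere on it. Hence $O+O\subset O$. By the lower bound in (5), $O$ contains arbitrarily small numbers. An open additive semigroup with this property is all of $(0,\infty)$. In particular $\lambda^{*3}(1)>0$.

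Put $V_n(\xi)=n^{-1}u((1+i\xi)/n)$ for $|\xi|\le\pi n$. Then
$$\frac{(\Lambda^{*3})_n}{n^2}=\frac e{2\pi}\int_{-\pi n}^{\pi n}V_n(\xi)^3e^{i\xi}d\xi.$$
The functions $V_n$ converge boundedly and pointwise to the Fourier transform of $e^{-t}\lambda(t)$. Their $L^2$ norms are bounded, since $Q(1/n)=O(n)$. They are uniformly small for large $|\xi|$ by Lemma 8. So the right side tends to $\lambda^{*3}(1)>0$. But (4) gives $\Lambda_n\ge m^2n^{-2}(\Lambda^{*3})_n$, a contradiction. ∎

## 4. Proof of Theorem 3

We first pass from averaged to pointwise convergence.

**Lemma 9.** *Let $K$ be positive and Hölder continuous, and put $b_p=\frac1p\sum_{q<p}K(q/p)\Lambda_q$. If $\limsup|b_p-1|\le\varepsilon\le\frac16$, then $\limsup|\Lambda_p-1|\le4\varepsilon$.*

*Proof.* Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\Lambda_p$. They lie in $(0,\infty)$ by Theorem 2. For constants $r,r'$,
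$$\frac1p\sum_{q<p}K(q/p)(\Lambda_q-r)(\Lambda_{p-q}-r')=\Lambda_p-(r+r')b_p+rr'+o(1).$$
For $r=r'=\ell_-$ the left side has nonnegative lower limit. So $\ell_-\ge2\ell_-(1-\varepsilon)-\ell_-^2$, that is, $\ell_-\ge1-2\varepsilon$.

For $r=1-2\varepsilon$ and $r'=\ell_+$ it has nonpositive upper limit. So $(1-3\varepsilon)\ell_+\le(1-2\varepsilon)(1+\varepsilon)$, which gives $\ell_+\le1+4\varepsilon$. ∎

**Lemma 10.** *For $0<a<3$, the only element of $\mathcal P(K_a)$ is Lebesgue measure.*

*Proof.* Let $\mu\in\mathcal P(K_a)$ and $v_k(\tau)=\int t^ke^{-\tau t}d\mu$. The identity
$$(s+t)^2K_a\Big(\frac s{s+t}\Big)=a(s^2+t^2)+(6-4a)st\tag{6}$$
gives $v_3=2av_0v_2+(6-4a)v_1^2$.

We reduce this equation to a planar system by scaling, as is done for boundary-layer equations (see [6]). Put $\eta=v_1/v_0^2$ and $\zeta=v_2/(v_0v_1)$, and let a dot denote $v_0^{-1}D$. Then
$$\dot\eta=\eta(\zeta-2\eta),\qquad\dot\zeta=H-\eta\zeta,\qquad H=2a\zeta+(6-4a)\eta-\zeta^2.$$
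By (5), the new time ranges over all of $\mathbb R$.

Along the orbit, $H=(v_1v_3-v_2^2)/(v_0v_1)^2$. This is positive by Cauchy–Schwarz, since $\mu$ is not a point mass. So the orbit lies in the convex open set $\Omega=\{\eta>0,\ \zeta>0,\ H>0\}$. By dilation invariance, it lies in the image of $\mathcal P(K_a)$ under the continuous map $\mu\mapsto(\eta,\zeta)|_{\tau=1}$. This image is a compact subset of $\Omega$.

Let $F$ be the vector field. Direct calculation gives
$$\operatorname{div}F=2a-\zeta-5\eta,\qquad\dot H=2(a-\zeta-\eta)H+2(3-a)\eta\zeta.$$
With $W=\eta^{-4/3}H^{-7/6}$ it follows that
$$\frac{\operatorname{div}(WF)}W=-\frac a3-\frac{7(3-a)\eta\zeta}{3H}<0\quad\text{in }\Omega.$$
By Dulac's criterion, $\Omega$ contains no periodic orbit.

The only equilibrium in $\Omega$ is $(1,2)$. Its linearization has trace $2a-7<0$ and determinant $6$, so it is stable. By the Poincaré–Bendixson theorem, it belongs to the backward limit set of our orbit. Stability then forces the orbit to be constant.

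Thus $-v_0'=v_0^2$, and (5) gives $v_0=1/\tau$. ∎

For a kernel $K$ define
$$T_K\phi(t)=2\int_0^1K(\gamma)\phi(\gamma t)\,d\gamma.$$
This is convolution with an integrable function on the multiplicative group $(0,\infty)$, with symbol $\Phi(i\omega)$. By Wiener's lemma, $I-T_K$ is invertible on $L^\infty(0,\infty)$ if $\Delta$ has no imaginary zero. The converse follows by testing on $t^{i\omega}$. For $K_a$,
$$\Delta(s)=\frac{(s-1)\big(s^2+(7-2a)s+6\big)}{(s+2)(s+3)},\tag{7}$$
so $C_a=\|(I-T_{K_a})^{-1}\|$ is finite for $0<a<3$.

*Proof of Theorem 3.* Fix $0<\varepsilon\le\frac16$ with $8\varepsilon C_a<1$. Use the same $m,M$ for all kernels uniformly close to $K_a$. If $\|K-K_a\|_\infty$ is small enough, then $\|(I-T_K)^{-1}\|\le2C_a$, so $\Delta$ has no imaginary zero. We may also ensure that
$$\Big|\int_{[0,1)}K\,d\mu-1\Big|\le\varepsilon\qquad\text{for all }\mu\in\mathcal P(K).\tag{8}$$
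Indeed, if $K^{(j)}\to K_a$ uniformly and $\mu^{(j)}\in\mathcal P(K^{(j)})$, then every limit point of $\mu^{(j)}$ lies in $\mathcal P(K_a)=\{dt\}$.

Now let $K$ also be Hölder continuous. By Theorem 2, limit points of $\mu_p$ have no atoms. Since $b_p=\int_{[0,1)}K\,d\mu_p$, (8) gives $\limsup|b_p-1|\le\varepsilon$. By Lemma 9, every limit point has a density $1+\phi$ with $\|\phi\|_\infty\le4\varepsilon$. The equation in (5) reads
$$(I-T_K)\phi(t)=\int_0^1K(\gamma)\phi(\gamma t)\phi((1-\gamma)t)\,d\gamma.$$
Hence $\|\phi\|_\infty\le2C_a\|\phi\|_\infty^2\le8\varepsilon C_a\|\phi\|_\infty$, so $\phi=0$. Therefore $b_p\to1$, and Lemma 9 gives $\Lambda_p\to1$. ∎

## 5. Proof of Theorem 4

As in [3], we analyse a continuous linearized equation by the Mellin transform. Put $d_p=\Lambda_p-1$, so that $d_p\to0$. Let $\phi(t)=d_{\lfloor t\rfloor}$ for $t\ge1$ and $\phi(t)=0$ for $t<1$. Write $T=T_K$ and $h=\phi-T\phi$.

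The trapezoidal rule gives $\frac1p\sum_{q<p}K(q/p)=1-K(0)/p+O(p^{-2})$. Insert $\Lambda_p=1+d_p$ in (1) and compare the linear sum with $T\phi$. With $h_0=\iota-K(0)$, we get for $p\le t<p+1$
$$\Big|h(t)-\frac{h_0}t\Big|\le C\Big(\frac1{p^2}+\frac1{p^2}\sum_{q<p}|d_q|+\frac{|d_p|}p+\frac1p\sum_{q\le p/2}|d_qd_{p-q}|\Big).\tag{9}$$

**Step 1: some power decay.** Let $W(t)=\min(t,R)^\varepsilon$ with $R\ge1$. Since $1\le W(t)/W(\gamma t)\le\gamma^{-\varepsilon}$,
$$\|WT\phi-T(W\phi)\|_\infty\le2\|W\phi\|_\infty\int_0^1|K(\gamma)|(\gamma^{-\varepsilon}-1)\,d\gamma.$$
The operator $I-T$ is invertible. So for a small fixed $\varepsilon>0$ we have $\|W\phi\|_\infty\le C\|Wh\|_\infty$, uniformly in $R$. By (9),
$$W(t)|h(t)|\le C+C\|W\phi\|_\infty\,\frac1p\sum_{q\le p/2}|d_q|.$$
The last average tends to zero, so its contribution can be absorbed for $p\ge p_0$, with $p_0$ independent of $R$. For $p<p_0$, $W|h|$ is bounded independently of $R$. Letting $R\to\infty$ gives $d_p=O(p^{-\varepsilon})$.

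**Step 2: doubling the exponent.** Suppose $d_p=O(p^{-b})$ with $0<b<1$. Then (9) gives $h=h_0/t+O(t^{-2b})$ for $t\ge1$, while $h=0$ for $t<1$.

Write $\hat h(s)=\int_0^\infty h(t)t^{-s-1}dt$. The function $(s+1)\hat h(s)$ extends holomorphically to $\operatorname{Re}s>-2b$, and
$$\hat\phi=\frac{(s+1)\hat h}{\Delta},\qquad\widehat{T\phi}=\hat\phi-\hat h=\frac{\hat h\,\Phi}{1-\Phi}.$$
Choose $0<\beta<2b$ with $\beta\ne1$ and with no zero of $\Delta$ on $\operatorname{Re}s=-\beta$. In the strip $-\beta\le\operatorname{Re}s\le0$, for large $|s|$, $\hat h$ is bounded and $\Phi=O(1/|s|)$ by (2). On both boundary lines $\hat h$ is square integrable, by Plancherel's theorem. So $\widehat{T\phi}$ is integrable on them.

We may therefore shift the Mellin inversion integral for $T\phi$ to $\operatorname{Re}s=-\beta$. Adding $h$ cancels the residue of $-\hat h$ at $-1$, if that pole was crossed. The result is
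$$\phi(t)=\sum_{-\beta<\operatorname{Re}s<0}\operatorname{Res}\frac{(s+1)\hat h(s)\,t^s}{\Delta(s)}+O(t^{-\beta}).\tag{10}$$

In particular $d_p=O(p^{-b'})$ for all $b'<\min(2b,\beta_K)$. Starting from Step 1 and iterating, we reach every $b<\min(1,\beta_K)$. Then (10) proves the theorem; for an excluded value of $\beta$, use a slightly larger one. ∎

## 6. Proof of Theorem 1(ii)

The expansion follows from Theorems 3 and 4 and formula (7). It remains to prove $A\ne0$.

Let $U(z)=\sum\Lambda_p(1)z^p$ and $z=x^*e^{-\tau}$, so that $u=U$ and $D=z\,d/dz$. Since $\iota=0$, (6) gives
$$D^3U=2aUD^2U+(6-4a)(DU)^2+z.\tag{11}$$
Put $X=DU-U^2$ and $\kappa=2a-2>1$. Then (11) becomes
$$D^2X=\kappa U\,DX-2\kappa X\,DU+z.\tag{12}$$

**Step 1: if $A=0$, then $X=O(\tau^2)$ and $DX=O(\tau)$ as $\tau\to0$.**

If $A=0$, then $\Lambda_p-1=O(p^{-b})$ for some $b$ with $\max(1,\beta_a)<b<2$. Consequently, for some constant $c$,
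$$u=\tau^{-1}+c+O(\tau^{b-1}),\qquad D^ku=k!\,\tau^{-k-1}+O(\tau^{b-1-k})\quad(k=1,2,3).$$
The terms of order $\tau^{-3}$ in (11) give $c=0$. Hence $Z=(X,\tau DX)$ is $O(\tau^{b-2})$. In the variable $\sigma=-\log\tau$, (12) reads
$$\frac{dZ}{d\sigma}=\left[\begin{pmatrix}0&1\\-2\kappa&\kappa-1\end{pmatrix}+o(1)\right]Z+O(e^{-2\sigma}).$$
The constant matrix has nonreal eigenvalues with real part $2-\beta_a$. Choose a Euclidean norm in which it is $(2-\beta_a)I$ plus a skew-symmetric matrix, and fix $\lambda$ with $2-b<\lambda<2-\beta_a$. For almost all large $\sigma$,
$$\frac d{d\sigma}|Z|\ge\lambda|Z|-Ce^{-2\sigma}.$$
Since $e^{-\lambda\sigma}|Z|\to0$, integration from $\sigma$ to $\infty$ gives $|Z|=O(e^{-2\sigma})$. This proves the claim.

**Step 2: this decay is impossible.**

Let primes denote $d/dz$. Equation (12) says
$$zX''+(1-\kappa U)X'+2\kappa U'X=1.\tag{13}$$
We have $X(0)=0$, $X'(0)=1$ and $X''(0)=-\kappa/2$. Differentiating (13) twice gives
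$$zX''''+(3-\kappa U)X'''=-3\kappa U''X'-2\kappa U'''X.\tag{14}$$
Define $J=zX'^2+2\kappa U'X^2-2X$. By (13),
$$J'=(2\kappa U-1)X'^2+2\kappa U''X^2.\tag{15}$$

Suppose $A=0$. By Step 1, both $X$ and $J$ tend to $0$ as $z\uparrow x^*$. In particular $X'$ has a first zero $z_0\in(0,x^*)$.

On $(0,z_0)$ the right side of (14) is negative, because $U$ has positive coefficients. The integrating factor $z^3\exp(-\kappa\int_0^zU(r)\,dr/r)$ shows that $X'''<0$ there. Thus $X'$ is strictly concave and decreasing on $[0,z_0]$, and $0<X\le z\le U$ on $(0,z_0]$. Concavity and (13) give
$$1=X'(0)<-z_0X''(z_0)=2\kappa U'(z_0)X(z_0)-1.$$
So at $z_0$ we have $\kappa U'X>1$, and hence $J=2X(\kappa U'X-1)>0$. At the same point,
$$1<\kappa U'X\le\kappa zU'=\kappa(U^2+X)\le\kappa U(U+1).$$
This implies $2\kappa U(z_0)>1$ if $U(z_0)\le1$, and that inequality is obvious otherwise.

Since $U$ increases, (15) gives $J\ge J(z_0)>0$ on $[z_0,x^*)$. This contradicts $J\to0$. ∎

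## 7. Proof of Theorem 5

We use two classical facts.

**Sign changes** (cf. Mallet-Paret and Smith [7]). Consider a system $\dot y_k=c_k(t)y_{k+1}$, with indices modulo $n$ and continuous $c_k>0$. The number of cyclic sign changes of $y$, ignoring zeros, is nonincreasing in $t$. Indeed, the flow is a limit of products of maps $y_k\mapsto y_k+\varepsilon y_{k+1}$ with $\varepsilon>0$. None of these increases the count, and the count is lower semicontinuous.

**The Perron–Lettenmeyer theorem** [8, Chapter X]. Let $Z\not\equiv0$ solve $dZ/d\sigma=(E+R(\sigma))Z$, where $E$ is constant and $R$ is continuous and tends to $0$. Then $\lambda=\lim\sigma^{-1}\log|Z|$ exists and is the real part of an eigenvalue of $E$. Moreover $Z/|Z|$ approaches the sum of the generalized eigenspaces of the eigenvalues with real part $\lambda$.

Now take $\iota=1$ and $f=n\gamma^{n-1}$. For all $p\ge1$,
$$(p-1)p^{n-1}\Lambda_p=n\sum_{q<p}q^{n-1}\Lambda_q\Lambda_{p-q}.$$
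So $w=\log(nD^{n-1}u)$ satisfies $Dw=1+nu$ and $D^nw=e^w$. The function $\log(n!\,\tau^{-n})$ also solves the latter equation. The difference $\psi=w-\log(n!\,\tau^{-n})$ therefore satisfies
$$D^n\psi=n!\,\tau^{-n}\,\frac{e^\psi-1}\psi\,\psi,$$
where the quotient is positive and is taken to be $1$ at $\psi=0$.

For large $\tau$, the signs of $(\psi,D\psi,\dots,D^{n-1}\psi)$ are $(-,+,-,\dots,-)$. Hence the nonzero vector $Z=(\tau^kD^k\psi)_{0\le k<n}$ has at most two cyclic sign changes for every $\tau>0$.

Suppose $\Lambda_p\to1$. Then $\tau^{k+1}D^ku\to k!$, so $Z\to0$ as $\sigma=-\log\tau\to\infty$. Also
$$\frac{dZ}{d\sigma}=(E+o(1))Z,\qquad(EZ)_k=Z_{k+1}-kZ_k,\quad Z_n:=n!\,Z_0.$$
Write $(s)_k=s(s+1)\cdots(s+k-1)$. The eigenvalues of $E$ are the roots of $(s)_n=n!$, with eigenvectors $((s)_k)_{k<n}$.

No root lies in $[1-n,0]$, where $|(s)_n|\le(n-1)!$. That interval contains all critical points of $(s)_n$, so the roots are simple. Since $|(\lambda+i\omega)_n|$ increases strictly with $|\omega|$, each vertical line contains at most one real root or one conjugate pair, and not both.

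It follows that a limit point of $Z/|Z|$ has the form $(\operatorname{Re}[c\,(s)_k])_{k<n}$, where $c\ne0$ and $s=\lambda+i\omega$ is a root with $\lambda\le0\le\omega$. This vector has at most two cyclic sign changes.

If $\omega=0$, then $s<1-n$ and the signs alternate, which is impossible. So $\omega>0$. The points $c\,(s)_k$, $0\le k\le n$, turn by the angles $\arg(s+k)\in(0,\pi)$. Their total rotation is a positive multiple of $2\pi$, and each full turn gives two sign changes. Therefore
$$\sum_{k=0}^{n-1}\arg(s+k)=2\pi.$$
This forces $\lambda>-3$, since otherwise four terms would be at least $\pi/2$. It also forces $\omega<2$, since $\arg s\ge\pi/2$ and
$$\sum_{k=1}^{11}\arctan(2/k)=4.76\ldots>\frac{3\pi}2.$$

Arranged increasingly, the numbers $|\lambda+k|$, $0\le k<n$, are at most $\frac12,1,2,\dots,n-1$. We have $\prod_{j\ge1}(1+4/j^2)=\sinh(2\pi)/(2\pi)<43$ and $\prod_{j\ge n}(1+4/j^2)\ge1+4/n$. Hence
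$$1=\frac{|(s)_n|^2}{n!^2}\le\frac{17}{4n^2}\prod_{j=1}^{n-1}\Big(1+\frac4{j^2}\Big)<\frac{183}{n(n+4)}.$$
This is false for $n\ge12$. ∎
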